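# Regularity and projective dimension of invariant chains: the Le–Nagel–Nguyen–Römer conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le, Nagel, Nguyen and Römer conjectured that the regularity and the projective dimension of an Inc- or Sym-invariant chain of homogeneous ideals $I_n\subset k[x_1,\dots,x_n]$ are eventually linear in $n$. We prove that $\operatorname{reg}I_n=(w-1)n+O(1)$ for every such chain, with an explicit integer $w$. We prove both conjectures for all monomial chains, and the regularity conjecture for all Sym-invariant chains in characteristic zero. We disprove the regularity conjecture for Inc-invariant chains over every field and for Sym-invariant chains in positive characteristic. We disprove the projective dimension conjecture for Sym-invariant chains over every infinite field.

## 1. Introduction

Let $k$ be a field and $R_n=k[x_1,\dots,x_n]$. An injection $\phi:[m]\to[n]$ acts by $x_i\mapsto x_{\phi(i)}$. A *chain* is a sequence of proper homogeneous ideals $I_n\subset R_n$, not all zero. It is *Inc-invariant* if $\phi(I_m)\subset I_n$ for all increasing $\phi$. It is *Sym-invariant* if this holds for all injections $\phi$. It is *saturated* if $I_{n+1}\cap R_n=I_n$ for all $n$.

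Le, Nagel, Nguyen and Römer [LNNR1, LNNR2] made two conjectures about invariant chains; see also [LN, Conjecture 1.1].

- **(R)** $\operatorname{reg}I_n$ is a linear function of $n$ for $n\gg0$.
- **(P)** $\operatorname{pd}R_n/I_n$ is a linear function of $n$ for $n\gg0$.

### Previous results

For arbitrary chains, [LNNR1] gives a linear upper bound on the regularity. That paper also proves (R) for Artinian chains and for saturated squarefree monomial chains.

For Sym-invariant monomial chains, Murai [Mu] proved both conjectures, and Raicu [Ra] independently proved (R). For Inc-invariant monomial chains, Le and Nguyen [LN] computed $\lim\operatorname{reg}I_n/n$ and proved (P) in the saturated case. For edge ideals, Hoang, Nguyen and Tran [HNT] proved (R), and (P) was proved in [HHLNN]. The GL-invariant case is due to Sam and Snowden [SS1] and Ganapathy [Ga].

Both conjectures are listed as open in [HKL].

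### New results

For a chain $(I_n)$, put
$$w=\max\{v: I_n\subset(x_1^v,\dots,x_n^v)\text{ for all }n\}\ \ge1.$$

**Theorem A.** *Every Inc-invariant chain satisfies $\operatorname{reg}I_n=(w-1)n+O(1)$.*

**Theorem B.** *For every Inc-invariant chain of monomial ideals, both $\operatorname{reg}I_n-(w-1)n$ and $\operatorname{pd}R_n/I_n-n$ are eventually constant.*

**Theorem C.** *If $\operatorname{char}k=0$, then $\operatorname{reg}I_n-(w-1)n$ is eventually constant for every Sym-invariant chain.*

**Theorem D.** *In each case below there are a saturated chain and an integer $b$ such that, for $n\gg0$, one has $\operatorname{reg}I_n=b+1$ if $n\in\mathcal S$ and $\operatorname{reg}I_n=b$ otherwise.*

1. *$k$ is arbitrary, the chain is Inc-invariant, and $\mathcal S$ is the set of even numbers.*
2. *$\operatorname{char}k=p>0$, the chain is Sym-invariant, and $\mathcal S=2+p\mathbb Z$.*
3. *$\operatorname{char}k=0$, the chain is Inc-invariant, and $\mathcal S=\{2^{s-1}+s:s\ge1\}$.*

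**Theorem E.** *Over every infinite field, (P) fails for some Sym-invariant chain. In characteristic zero one can have $\operatorname{pd}R_n/I_n=n-1$ for large even $n$ and $\operatorname{pd}R_n/I_n=n-2$ for large odd $n$.*

Theorem B proves [LN, Conjecture 4.1]. Theorem D(3) shows that the error term in Theorem A need not even be eventually periodic. Over an infinite field the outcome is as follows.

| | monomial, Inc | Sym, char $0$ | Sym, char $p$ | Inc |
|---|---|---|---|---|
| (R) | true | true | false | false |
| (P) | true | false | false | false |

The conjectures were also posed for rings with several rows of variables. Our positive results concern one row, which is the setting of [HNT, LN, Mu, Ra].

**Remark.** It is conjectured in [HNT] that squarefree Inc-invariant chains generated in degrees at most $d$ satisfy $\operatorname{reg}I_n\le2d-1$ for $n\gg0$. This fails for $d=4$. Let $r=2t+2$ and take the chain generated by $I_r=x_1x_r(x_2x_3,x_4x_5,\dots,x_{2t}x_{2t+1})$. For $n\ge r$, the generators of $I_n$ supported in $[r]$ are exactly those of $I_r$. Hochster's formula gives $\operatorname{reg}I_n\ge\operatorname{reg}I_r=t+3$, and $t$ is arbitrary.

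## 2. Preliminaries and the proof of Theorem A

For a finite set $S$ write $R_S=k[x_i:i\in S]$. The graded maximal ideal is always $\mathfrak m$. Put $x_T=\prod_{i\in T}x_i$, and let $\Delta_T$ be the Vandermonde determinant in the variables indexed by $T$. If $|T|=v+1$, Laplace expansion gives
$$\sum_{t\in T}\pm x_t^a\Delta_{T\setminus t}=\begin{cases}0,&0\le a<v,\\ \Delta_T,&a=v.\end{cases}\tag{1}$$

Let $\mathfrak D_{v,N}$ be the ideal generated by the products $\Delta_{T_1}\cdots\Delta_{T_N}$ over pairwise disjoint $(v+1)$-sets, and put $\mathfrak D_v=\mathfrak D_{v,1}$. Let $\mathfrak a_r$ be the ideal generated by the $x_T$ with $|T|=r$.

An *FI-$R$-module* assigns a graded $R_S$-module $M_S$ to each finite set $S$, with functorial semilinear maps for injections. We write $M_n=M_{[n]}$. **All FI-modules are assumed finitely generated.**

We use the following results of Nagel and Römer [NR, §6].

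- Consider a polynomial FI-algebra with finitely many rows of variables over a Noetherian ring. Submodules of finitely generated modules over it are finitely generated.
- The same holds for OI-modules, where only increasing maps are used. Submodules of finitely generated free OI-modules have finite Gröbner bases.

In particular, the lexicographic initial ideals of an Inc-invariant chain form an Inc-invariant chain generated in bounded degree.

**Lemma 2.1.** *Let $J\subset R_n$ be generated by monomials with exponents at most $e\ge1$. Suppose that $x_T^w\in J$ for every $L$-subset $T\subset[n]$. If $H^i_{\mathfrak m}(R_n/J)_a\ne0$ for some $a\in\mathbb Z^n$, then $i<L$, all $a_j<e$, and fewer than $L$ entries of $a$ lie outside $[0,w-1]$. Consequently $\dim R_n/J<L$ and $\operatorname{reg}R_n/J\le(w-1)n+Le$.*

*Proof.* Let $G=\{j:a_j<0\}$. The degree $a$ part of the Čech complex has a basis indexed by the sets $F\supset G$ with $x^a\notin JR_n[x_F^{-1}]$. For such $F$, the set $F\cup\{j:a_j\ge w\}$ has fewer than $L$ elements. If $a_j\ge e$, the condition on $F$ is unchanged by adding or removing $j$, so the complex is acyclic. ∎

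The next lemma uses divided differences, as in the coefficient formula for the Combinatorial Nullstellensatz [La]. It is a quantitative form of the fact that nonzero symmetric ideals contain discriminants [NS].

**Lemma 2.2.** *For an Inc-invariant chain there is an $N$ such that $\Delta_{T_1}\cdots\Delta_{T_N}\in I_{N(w+1)}$, where $T_1,\dots,T_N$ are the consecutive blocks of size $w+1$.*

*Proof.* By maximality of $w$, some form in some $I_N$ has a term with all exponents at most $w$. Multiplying by a monomial gives a form $g\in I_N$ of degree $wN$ in which $(x_1\cdots x_N)^w$ has coefficient $c\ne0$. Every other term of $g$ has an exponent smaller than $w$. By (1),
$$\sum_{t_1\in T_1,\dots,t_N\in T_N}\Big(\prod_l\pm\Delta_{T_l\setminus t_l}\Big)\,g(x_{t_1},\dots,x_{t_N})=c\prod_l\Delta_{T_l}.$$
The left side lies in $I_{N(w+1)}$ because $t_1<\dots<t_N$. ∎

*Proof of Theorem A.* Put $L=N(w+1)$. The product in Lemma 2.2 has all exponents at most $w$. Hence $x_T^w\in\operatorname{in}I_n$ for every $L$-subset $T$. Lemma 2.1 and semicontinuity give
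$$\dim R_n/I_n<L,\qquad \operatorname{reg}R_n/I_n\le(w-1)n+O(1).$$

For the lower bound we may assume that $k$ is infinite. Let $A=R_n/I_n$ and $D=\dim A$. General linear combinations $g_1,\dots,g_D$ of $x_1^w,\dots,x_n^w$ form a filter-regular system of parameters of $A$. By the long exact sequence of local cohomology, dividing by a filter-regular form of degree $w$ increases regularity by at most $w-1$.

The Artinian ring $A/(g_1,\dots,g_D)$ surjects onto $R_n/(x_1^w,\dots,x_n^w)$, which is nonzero in degree $(w-1)n$. Therefore $\operatorname{reg}A\ge(w-1)(n-L)$. ∎

We also need the upper bound for modules.

**Lemma 2.3.** *If $\mathfrak D_{v,N}$ kills an FI-$R$-module $M$, then $\dim M_n<N(v+1)$ and $\operatorname{reg}M_n\le(v-1)n+O(1)$.*

*Proof.* If $v=0$, then $M_n=0$ for $n\ge N$. Otherwise write $M=F/U$ with $F$ a finitely generated free OI-module, and take a finite Gröbner basis of $U$. Then $F_n/\operatorname{in}U_n$ is a direct sum of boundedly shifted modules $R_n/J$. Lemma 2.1 applies to all of them, with $v$ in place of $w$, with $L=N(v+1)$, and with a common $e$. ∎

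## 3. Monomial chains

Let $(I_n)$ be an Inc-invariant monomial chain. Lemma 2.1 applies to all $I_n$ with fixed $e$ and $L$.

Replacing the negative entries of $a$ by $-1$ does not change $H^i_{\mathfrak m}(R_n/I_n)_a$. So depth and regularity can be computed using only *words* $a\in\{-1,0,\dots,e-1\}^n$.

Call a position $j$ of a word *free* if
$$j\ge2,\qquad 0\le a_j\le w-1,\qquad a_{j-1}\ge0.$$
Deleting a free position does not change which of the other positions are free. By Lemma 2.1, a word carrying nonzero local cohomology has at most $2L$ positions that are not free.

**Proposition 3.1.** *For $n\gg0$ the following holds. If $H^i_{\mathfrak m}(R_n/I_n)_a\ne0$ for a word $a$, then $H^i_{\mathfrak m}(R_{n-1}/I_{n-1})_b\ne0$ for some word $b$ obtained from $a$ by deleting a free position.*

*Proof.* Let $G=\{j:a_j<0\}$ and $V=[n]\setminus G$. Define
$$\Gamma_a=\{F\subset V:x^a\notin I_nR_n[x_{F\cup G}^{-1}]\}.$$
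The Čech complex gives Takayama's formula [Ta]:
$$H^i_{\mathfrak m}(R_n/I_n)_a=\widetilde H^{\,i-|G|-1}(\Gamma_a;k).$$

Let $E(a)$ be the exterior algebra on symbols $\epsilon_l$, $l\in V$. The augmented cochain complex of $\Gamma_a$ is the quotient of $E(a)$ by the nonfaces, with differential given by multiplication by $\sum\epsilon_l$. We use the alternative generators
$$s_l=\sum_{l'\in V,\ l'\ge l}\epsilon_{l'}\qquad(l\in V).$$

*Merging two positions.* Let $b$ be obtained by deleting a free position $j$. Let $\kappa:[n]\to[n-1]$ be the weakly increasing surjection that identifies $j-1$ and $j$. We claim that $\kappa$ gives a simplicial map $\Gamma_a\to\Gamma_b$.

Suppose that $F\subset V$ and $\kappa(F)\notin\Gamma_b$. Then some monomial $u\in I_{n-1}$ has exponent at most $b_l$ at every $l\notin\kappa(F\cup G)$. Let $\phi:[n-1]\to[n]$ be the increasing map that omits $j-1$ if $j\in F$, and omits $j$ otherwise. Then $\phi(u)\in I_n$ has exponent at most $a_l$ at every $l\notin F\cup G$. Thus $F\notin\Gamma_a$, which proves the claim.

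Pullback of cochains along $\kappa$ sends $\epsilon_l$ to $\sum_{\kappa(l')=l}\epsilon_{l'}$. Hence it sends $s_l$ to $s_{\pi(l)}$, where $\pi$ is the increasing map omitting $j$.

*Finiteness.* We now argue in the style of [SS2]. Suppose the proposition fails for words $a^{(1)},a^{(2)},\dots$ of strictly increasing lengths. After passing to a subsequence, $i$, $|G|$ and the number of nonfree positions are constant. Put $q=i-|G|$, and order the basis elements $s_Q=\bigwedge_{l\in Q}s_l$ with $|Q|=q$ lexicographically.

For each $t$, choose $z_t\in E(a^{(t)})$ of degree $q$ that represents a cocycle with nonzero class and has the smallest possible leading term $s_{Q_t}$. Label each position of $a^{(t)}$ by its letter, by whether it is free, and by whether it lies in $Q_t$.

By Higman's lemma [Hi], for some $t<t'$ there is an increasing label-preserving map $\pi$ from $a^{(t)}$ to $a^{(t')}$. By counting, $\pi(Q_t)=Q_{t'}$ and all positions omitted by $\pi$ are free. So the map $s_l\mapsto s_{\pi(l)}$ is a composite of pullbacks as above.

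The image $z$ of $z_t$ therefore represents a cocycle and has leading term $s_{Q_{t'}}$. Its class is zero, because the last pullback starts from a one-letter deletion of $a^{(t')}$, whose cohomology in this degree vanishes by assumption. Subtracting a multiple of $z$ from $z_{t'}$ contradicts minimality. ∎

*Proof of Theorem B.* The deleted letter is at most $w-1$. So Proposition 3.1 shows that $\operatorname{reg}R_n/I_n-(w-1)n$ is eventually nonincreasing. It also shows that $\operatorname{depth}R_n/I_n$ is eventually nondecreasing. Both sequences are bounded by §2, so both are eventually constant. The Auslander–Buchsbaum formula finishes the proof. ∎

## 4. Symmetric chains in characteristic zero

We prove a stronger statement about local cohomology near its top degree.

**Theorem 4.1.** *Let $\operatorname{char}k=0$ and $w\ge1$. Let $M$ be an FI-$R$-module killed by $\mathfrak D_{w,N}$. For fixed $i\ge0$ and $j\in\mathbb Z$, the function*
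$$n\longmapsto\dim_kH^i_{\mathfrak m}(M_n)_{(w-1)n+j}$$
*is a polynomial for $n\gg0$.*

*Proof of Theorem C.* By Lemma 2.2 and symmetry, $\mathfrak D_{w,N}$ kills $M=R/I$. By §2, $\operatorname{reg}M_n-(w-1)n$ and $\dim M_n$ are bounded. So $\operatorname{reg}M_n-(w-1)n$ is determined by which of finitely many of the functions in Theorem 4.1 vanish at $n$. Each of them is eventually zero or eventually nonzero. ∎

Put $\mathfrak z=(x_1^w,\dots,x_n^w)$. Modulo a fixed power of $\mathfrak z$, a monomial of degree near $(w-1)n$ has almost all exponents equal to $w-1$. This reduces the problem to linear algebra of polynomial size. To reach that situation, we replace $M$ by a complex whose Koszul cohomology can be computed modulo powers of $\mathfrak z$, uniformly in $n$.

### 4.1 Tame modules

Fix $m\ge1$. Let $K^\bullet$ be the Koszul cochain complex on $x_1^m,\dots,x_n^m$, so that $K^q=\bigwedge^qk^n\otimes R_n(qm)$. Write $\mathcal H(X)=H^*(K^\bullet\otimes X)$.

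Consider inverse systems $(V_{s,n})_{s\ge0}$ depending on a parameter $n$. Call such a system *null* if for each $s$ there is an $s'\ge s$ such that $V_{s',n}\to V_{s,n}$ is zero **for all $n$**. If the outer terms of a three-term exact sequence of systems are null, so is the middle term.

Call an FI-$R$-module $F$, or a bounded complex of them, *tame* if the system $\mathcal H(\mathfrak z^sF_n)$ is null. The filtration $\mathfrak z^sF$ may be replaced here by any filtration that is cofinal with it uniformly in $n$.

A *marked module* is an FI-module $Q$ over $k[y_1,\dots,y_d]\otimes R$. An example is the shift $\Sigma^dM:S\mapsto M_{[d]\sqcup S}$, with the first $d$ variables renamed $y_1,\dots,y_d$. Tameness of a marked module is defined using all $d+n$ variables, both in $\mathfrak z$ and in $K^\bullet$.

The Rees algebras of $\mathfrak z$ and of $(y)=(y_1,\dots,y_d)$ are quotients of polynomial FI-algebras with at most two rows. By Noetherianity, the usual proof of the Artin–Rees lemma applies to these ideals and gives constants independent of $n$.

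Call an FI-$R$-module *thin* if it is killed by all $x_T^w$ with $T$ of some fixed size. Thin modules are closed under subquotients and extensions.

**Lemma 4.2.**

1. *Extensions of tame modules, and bounded complexes of tame modules, are tame.*
2. *A marked module $Q$ is tame if all the Koszul cohomology modules $H^q(y_1^m,\dots,y_d^m;Q)$ are tame as FI-$R$-modules.*
3. *Thin modules are tame.*
4. *A marked module $Q$ is tame if $Q/(y)Q$ is thin.*

*Proof.* (1) For $F'\subset F$, Artin–Rees shows that $F'\cap\mathfrak z^sF$ is cofinal with $\mathfrak z^sF'$. Now use long exact sequences. For a complex, use the filtration by its terms.

(2) Let $X$ be the Koszul complex of $y_1^m,\dots,y_d^m$ on $Q$, with cycles $Z^q$, boundaries $B^q$ and cohomology $H^q$. A power of $(y)$ kills $H^q$. Thus $H^q$ is finitely generated over $R$, and on $H^q$ the $\mathfrak z$-adic filtrations with and without the $y$-variables are cofinal.

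The map $H^q(\mathfrak z^sX)\to H^q$ has kernel $(B^q\cap\mathfrak z^sX^q)/\mathfrak z^sB^q$. This system is null by Artin–Rees. The image lies between $\mathfrak z^sH^q$ and $\mathfrak z^{s-c}H^q$ for a fixed $c$.

Hence the Koszul cohomology of $H^q(\mathfrak z^sX)$ in the $x$-variables is null for each $q=0,\dots,d$. The canonical truncations of $\mathfrak z^sX$ now show that $\mathcal H(\mathfrak z^sQ)$ is null.

(3) Let $H$ be thin. We induct on the least $r$ such that a fixed power of every $x_T$ with $|T|=r$ kills $H$. If $r=0$, then $H=0$.

Otherwise put $d=r-1$. By Noetherianity, we can choose $e\ge1$ so that $x_T^eH=0$ for $|T|=r$ and so that $y_1\cdots y_d$ is a nonzerodivisor on
$$Q=(y_1\cdots y_d)^e\,\Sigma^dH.$$
Every unmarked $x_i^e$ kills $Q$. Together with thinness, this shows that a fixed power of the ideal generated by the unmarked $x_i^w$ kills $Q$. So the modules $H^q$ of (2) are trivially tame, and $Q$ is tame.

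The sum $H'_n=\sum_{|T|=d}x_T^eH_n$ is direct, since $x_T^e$ is injective on the summand indexed by $T$ and kills the others. Each summand is a relabelled copy of $Q_{n-d}$, so $H'$ is tame. The quotient $H/H'$ is tame by induction. Apply (1).

(4) Use the notation of (2). For large $s$, Artin–Rees gives $Z^q\cap(y)^sX^q\subset B^q$. So $H^q$ is a subquotient of $X^q/(y)^sX^q$. The latter has a finite filtration by quotients of finite sums of copies of $Q/(y)Q$, so it is thin. Apply (3) and (2). ∎

**Lemma 4.3.** *Suppose $\mathfrak D_{w,N}M=0$. There is a map $F\to M$ with cokernel killed by $\mathfrak D_{w-1,N}$, where $F$ is killed by $\mathfrak D_{w,N}$ and is tame for every $m$.*

*Proof.* Let $d=wN$ and split $y_1,\dots,y_d$ into blocks $Y_1,\dots,Y_N$ of size $w$. Let $\delta$ be the product of the Vandermonde determinants of the blocks, and put $f_l(x)=\prod_{y\in Y_l}(x-y)$.

For distinct $i_1,\dots,i_N$, the product $\delta\prod_lf_l(x_{i_l})$ lies in $\mathfrak D_{w,N}$. So $\prod_lf_l(x_{i_l})$ kills $Q=\delta\,\Sigma^dM$. Since $f_l(x)\equiv x^w$ modulo $(y)$, the module $Q/(y)Q$ is thin. Hence $Q$ is tame.

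Put
$$F_S=\bigoplus_{\phi:[d]\hookrightarrow S}\delta(x_{\phi(1)},\dots,x_{\phi(d)})\,M_S.$$
This is a finitely generated FI-$R$-module. Each summand is a relabelled copy of $Q_{|S|-d}$, so $F$ is tame. The sum map $F\to M$ has image $\mathfrak D_{w-1,N}M$. ∎

### 4.2 Ranks

The next lemma is the only place where characteristic zero is used. It is close in spirit to [RSW]. Let $k^\bullet$ denote the FI-module $S\mapsto k^S$, and let $\mathbf 1_n\in k^n$ be the sum of the basis vectors.

**Lemma 4.4.** *Let $\operatorname{char}k=0$. Let $\alpha:V\to W$ and $\beta:V\otimes k^\bullet\to W$ be morphisms of FI-modules over $k$. Then the rank of*
$$h_n:V_n\to W_n,\qquad h_n(v)=\alpha(v)+\beta(v\otimes\mathbf 1_n),$$
*is a polynomial in $n$ for $n\gg0$.*

*Proof.* Consider families of matrices $A_n$ whose rows and columns are indexed by fixed finite disjoint unions of sets $\operatorname{Inj}([d],[n])$. Call such a family a *pattern matrix* if its $(\phi,\psi)$ entry is a polynomial in $n$ that depends only on the two components and on $\{(a,b):\phi(a)=\psi(b)\}$.

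Counting intermediate indices shows that products of pattern matrices are pattern matrices. Traces of square pattern matrices are polynomials in $n$. Morphisms of free FI-modules are pattern matrices, and so is $v\mapsto v\otimes\mathbf 1_n$ on a free FI-module.

We may replace $V$ by a free cover; then $V\otimes k^\bullet$ is free too. Write $W=\operatorname{coker}(\gamma:W''\to W')$ with $W'$ and $W''$ free. Lifting $\alpha$ and $\beta$ to $W'$ gives a lift $h'_n$ of $h_n$, and
$$\operatorname{rank}h_n=\operatorname{rank}(h'_n\mid\gamma_n)-\operatorname{rank}\gamma_n.$$
So it suffices to treat a pattern matrix $A$. Only finitely many scalars occur in $A$, so we may assume $k=\mathbb C$.

The Hermitian pattern matrix $H=A^*A$ has the same rank as $A$. Square pattern matrices of a given shape form a finite $\mathbb C[n]$-algebra. Hence $H^aq(n,H)=0$ for some $a\ge0$ and some polynomial $q$ with $q(n,0)\not\equiv0$.

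Since $H_n$ is diagonalizable, $q(n,H_n)/q(n,0)$ is the projector onto $\ker H_n$ for $n\gg0$. Taking traces shows that $\dim\ker H_n$ is eventually a rational function of $n$. It is integer-valued, so it is a polynomial. The size of $H_n$ is a polynomial as well. ∎

### 4.3 Proof of Theorem 4.1

Write $D_n=(w-1)n+j$ and $L=N(w+1)$.

**Step 1: a tame complex.** Apply Lemma 4.3 to $M$ and then to the successive kernels. This gives a complex $F=(F^{-L}\to\dots\to F^0)$ with a map to $M$. Its terms are killed by $\mathfrak D_{w,N}$ and are tame for every $m$.

The cohomology of the cone of $F\to M$ is killed by $\mathfrak D_{w-1,N}$, except in cohomological degree $-L-1$. By Lemma 2.3, modules killed by $\mathfrak D_{w-1,N}$ have no local cohomology in degree $D_n$ for $n\gg0$. The exceptional module has dimension less than $L$, so it contributes only to $H^p_{\mathfrak m}$ of the cone with $p\le-2$. Therefore
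$$H^i_{\mathfrak m}(M_n)_{D_n}\cong H^i_{\mathfrak m}(F_n)_{D_n}\qquad(n\gg0).$$

**Step 2: Koszul cohomology.** By Lemma 2.3, we can choose $m$, independently of $n$, so that $H^*_{\mathfrak m}(F_n)$ vanishes in degrees at least $D_n+m$. Let $\check C$ be the Čech complex.

The map $K^\bullet\otimes\check C\otimes F_n\to K^\bullet\otimes F_n$ is a quasi-isomorphism. The kernel of the projection $K^\bullet\otimes\check C\otimes F_n\to\check C\otimes F_n$ is filtered by sums of complexes $(\check C\otimes F_n)(qm)[-q]$ with $q\ge1$. These are acyclic in degree $D_n$. Hence
$$H^i_{\mathfrak m}(F_n)_{D_n}\cong\mathcal H^i(F_n)_{D_n}.$$

**Step 3: reduction modulo powers of $\mathfrak z$.** By tameness, there are $s\le s'$ such that both maps
$$\mathcal H(\mathfrak z^{s'}F_n)\to\mathcal H(\mathfrak z^sF_n)\to\mathcal H(F_n)$$
vanish for all $n$. The long exact sequences give
$$\mathcal H^i(F_n)\cong\operatorname{im}\big(\mathcal H^i(F_n/\mathfrak z^{s'}F_n)\to\mathcal H^i(F_n/\mathfrak z^sF_n)\big).\tag{2}$$

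**Step 4: polynomiality.** Let $G$ be an FI-$R$-module killed by a fixed power of $\mathfrak z$. For $u\in\mathbb Z$ put
$$G\langle u\rangle_S=(G_S)_{(w-1)|S|+u}.$$
Let an injection $\phi:S\to S'$ act by $g\mapsto x_{S'\setminus\phi(S)}^{w-1}\,\phi(g)$. This defines an FI-module over $k$.

It is finitely generated. Indeed, $G\langle u\rangle_S$ is spanned by elements $x^a\phi(g)$, where $g$ is one of finitely many generators of $G$ and $\sum_l\max(a_l-w+1,0)$ is bounded. The degree condition then bounds $\sum_l\max(w-1-a_l,0)$. So all but boundedly many $a_l$ equal $w-1$.

The degree $D_n$ part of $K^q\otimes G_n$ is $\bigwedge^qk^n\otimes G\langle j+qm\rangle_n$. The Koszul differential is $v\mapsto\beta(v\otimes\mathbf 1_n)$ for the FI-morphism
$$\beta(\omega\otimes g\otimes\epsilon_l)=(\epsilon_l\wedge\omega)\otimes x_l^mg,$$
where the $\epsilon_l$ are the basis vectors of $k^n$.

Thus the degree $D_n$ part of (2) is the image of $H^i(\rho)$ for a map of complexes $\rho:(X',d')\to(X,d)$ in which $d'$, $d$ and $\rho$ all have the form of Lemma 4.4. Finally,
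$$\operatorname{rank}H^i(\rho)=\operatorname{rank}\begin{pmatrix}d'^{\,i}&0\\ \rho^i&d^{\,i-1}\end{pmatrix}-\operatorname{rank}d'^{\,i}-\operatorname{rank}d^{\,i-1}.$$
Each term on the right is eventually polynomial by Lemma 4.4. ∎

## 5. Counterexamples for regularity

We construct modules whose regularity detects whether certain matrices are singular. The following lemma lets us realize them as subquotients of $R_n$.

**Lemma 5.1.** *There is a form $g\in R_4$, divisible by $x_1x_2x_3x_4$, with the following property for every $n$. If $\sum_{\phi:[4]\hookrightarrow[n]}c_\phi\,\phi(g)\in\mathfrak a_7$, then every $c_\phi$ lies in $\mathfrak a_3$.*

*Proof.* We may assume $n\ge6$. For each pair $T\subset[6]$, choose $q_1,\dots,q_6\in\mathbb Z^2$, no three collinear, such that:

- the two points indexed by $T$ span an edge of the convex hull;
- for each injection $\phi:[4]\to[6]$ other than the inclusion $\iota$, the affine dependence among $q_{\phi(1)},\dots,q_{\phi(4)}$ is not a dependence among $q_1,\dots,q_4$.

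The first condition holds on a nonempty Euclidean open set. The second holds generically. Indeed, if $\phi$ uses an index larger than $4$, moving that point changes the dependence. If $\phi$ permutes $[4]$, it suffices that the four coefficients have distinct absolute values. So we can choose rational points and rescale.

Define $\theta_T:R_n\to k[t_0,t_1^{\pm1},t_2^{\pm1}]$ by $x_i\mapsto t_0t^{q_i}$ for $i\le6$ and $x_i\mapsto0$ for $i>6$. Each of the dependences above gives a homogeneous binomial $h_{T,\phi}\in R_4$ with $\theta_T(\phi(h_{T,\phi}))=0\ne\theta_T(h_{T,\phi})$. Put
$$g=x_1x_2x_3x_4\prod_{T,\ \phi\ne\iota}h_{T,\phi}.$$

Then $\theta_T$ kills $\mathfrak a_7$ and every $\phi(g)$ with $\phi\ne\iota$, but it does not kill $g$. So $\theta_T(c_\iota)=0$.

By the edge condition, a monomial supported in $T$ shares its image under $\theta_T$ with no other monomial. Hence $c_\iota$ has no term supported in $T$. After relabelling, this applies to every $c_\phi$ and every pair in $[n]$. ∎

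*Proof of Theorem D.* For $l,i\ne s$, let $\alpha(s,l,i)\in k$ depend only on the relative order of $s,l,i$. Put
$$A^{n,s}=(\alpha(s,l,i))_{l,i\in[n]\setminus s}.$$
Assume that these matrices have no zero rows for large $n$.

Let $W_{n,s}$ be the $R_{[n]\setminus s}$-module with $k$-basis $e_{s,i}$ in degree $0$ and $x_l^af_{s,l}$ in each degree $a\ge1$. The action is given by
$$x_le_{s,i}=\alpha(s,l,i)\,x_lf_{s,l},\qquad x_{l'}\cdot x_l^af_{s,l}=0\quad(l'\ne l).$$
Its local cohomology consists of the kernel and cokernel of $W_{n,s}\to\bigoplus_lk[x_l^{\pm1}]f_{s,l}$. This map is bijective in positive degrees and equals $A^{n,s}$ in degree $0$. So $\operatorname{reg}W_{n,s}$ is $1$ if $A^{n,s}$ is singular, and $0$ otherwise.

Put $U_n=\bigoplus_sk[x_s]\otimes W_{n,s}$. It is killed by $\mathfrak a_3$, and increasing maps act on these modules by relabelling. Let $\mathfrak g_n$ be generated by $\mathfrak a_7$ and all $\phi(g)$. By Lemma 5.1 there is a well-defined map
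$$\rho:\mathfrak g_n\to U_n(-\deg g),\qquad\rho(\mathfrak a_7)=0,\qquad\rho(\phi(g))=e_{\phi(1),\phi(2)}.$$
It commutes with increasing maps and is surjective for large $n$.

The ideals $I_n^0=\ker\rho$ form an Inc-invariant chain containing $\mathfrak a_7$, so this chain has $w=1$. By Theorem A, their regularity is bounded. Choose $K$ so that $b=K+\deg g$ exceeds this bound, and put
$$I_n=\rho^{-1}\Big(\bigoplus_sx_s^Kk[x_s]\otimes W_{n,s}\Big).$$

This chain is Inc-invariant. It is saturated, because $\mathfrak g_{n+1}\cap R_n=\mathfrak g_n$ and the maps $W_{n,s}\to W_{n+1,s}$ are injective. For large $n$ there is an exact sequence $0\to I_n^0\to I_n\to U_n(-b)\to0$. It gives
$$\operatorname{reg}I_n=\begin{cases}b+1,&\text{if some }A^{n,s}\text{ is singular},\\ b,&\text{otherwise}.\end{cases}$$

It remains to choose $\alpha$. Below, $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise.

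1. Take $\alpha=\operatorname{sgn}(i-l)$. The matrix is alternating of size $n-1$. It is singular for even $n$ and has Pfaffian $1$ for odd $n$.

2. Take $\alpha=[l\ne i]$. The determinant is $\pm(n-2)$. The whole construction now commutes with all injections, so the chain is Sym-invariant.

3. Take $\alpha=[l=i]-[i<l<s]+\operatorname{sgn}(s-i)$. Then $A^{n,s}=B+\mathbf 1v^{\mathsf T}$, where $v_i=\operatorname{sgn}(s-i)$ and $B$ is unitriangular. The entries of $B^{-1}\mathbf 1$ are $2^{l-1}$ for $l<s$ and $1$ for $l>s$. So the determinant is $1+v^{\mathsf T}B^{-1}\mathbf 1=2^{s-1}+s-n$.

In each case there are no zero rows for $n\ge3$. ∎

## 6. Counterexamples for projective dimension

In this section $k$ is infinite. We first find modules whose depth oscillates, and then transfer their depth to ideals.

### 6.1 Two modules

**Proposition 6.1.** *There is an FI-$R$-module $M$, killed by $\mathfrak D_3$, with the following depths for $n\ge2$.*

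- *If $\operatorname{char}k=p>0$, then $\operatorname{depth}M_n$ is $0$ when $p\mid n-1$, and $1$ otherwise.*
- *If $\operatorname{char}k=0$, then $\operatorname{depth}M_n$ is $1$ for even $n$ and $2$ for odd $n$.*

*Proof.* In characteristic $p$, take the module $W$ of §5 on the index set $[n]$, with $\alpha=[l\ne i]$. It has dimension one. Its $H^0_{\mathfrak m}$ is the kernel of a matrix with determinant $\pm(n-1)$.

Now let $\operatorname{char}k=0$. Let $O_S$ be the coordinate ring of the set of scalar multiples of $0/1$ vectors in $k^S$, and let $\theta$ be its Euler derivation. The ring $O_S^i=O_{S\setminus i}[x_i]$ surjects onto $O_S$. For $|S|\ge2$ it is Cohen–Macaulay of dimension $2$.

Consider tuples $(h,(F_i)_{i\in S},(G_i)_{i\in S})$ with $h\in O_S$ and $F_i,G_i\in O_S^i$. When $S$ is enlarged, put $F_i=h$ and $G_i=0$ at each new index. The tuples then form an FI-$R$-module, generated by three elements with $|S|\le1$. It is killed by $\mathfrak D_3$, because all the rings involved are reduced and their points have at most three distinct coordinates.

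Let $M_S$ consist of the tuples that satisfy the following equations in $O_S$:
$$x_iF_i=x_ih\quad(i\in S),\tag{3}$$
$$\theta h-\sum_ix_i\frac{\partial F_i}{\partial x_i}+\frac12\sum_i(F_i-h)-\sum_iG_i=0.\tag{4}$$

Multiplying a tuple by $x_j$ multiplies the left side of (4) by $x_j$ and adds $x_jh-x_jF_j$. So (4) is $R_S$-linear on the solutions of (3). New indices satisfy (3) and contribute zero to (4). Hence $M$ is an FI-submodule.

Clearly $H^0_{\mathfrak m}(M_n)=0$ and $M_n\neq0$, and $\dim M_n\le2$. Now take sections over the punctured spectrum. This operation is left exact and leaves each $O_n^i$ unchanged. It replaces $O_n$ by a product of copies of $k[t^{\pm1}]$, one for each line $x=t\varepsilon$ with $0\ne\varepsilon\in\{0,1\}^n$. Thus $H^1_{\mathfrak m}(M_n)\ne0$ exactly when (3) and (4) have a solution with $h$ in this product but not in $O_n$.

For a homogeneous solution of degree $a$, equation (4) gives $(a-n/2)h\in O_n$. If $n$ is odd, then $h\in O_n$, so the depth is $2$.

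If $n=2a$, take $h=t^a$ and $F_i=x_i^a$. Then (3) holds. The terms involving $h$ cancel in (4), so the $G_i$ can be chosen to satisfy (4).

Suppose that $h$ lay in $O_n$. Then some form $f$ of degree $a$, with $0<a<n$, would equal $1$ at every nonzero $0/1$ vector. This gives $\sum_{\varepsilon\in\{0,1\}^n}(-1)^{|\varepsilon|}f(\varepsilon)=-1$. But that sum vanishes for every polynomial of degree less than $n$. So $h\notin O_n$, and the depth is $1$. ∎

Theorem E follows from Proposition 6.1, the Auslander–Buchsbaum formula and the next result.

**Theorem 6.2.** *Let $M$ be an FI-$R$-module killed by $\mathfrak D_3$. There is a Sym-invariant chain such that, for $n\gg0$ and $i\le2$,*
$$H^i_{\mathfrak m}(R_n/I_n)=0\iff H^i_{\mathfrak m}(M_{n-6})=0.$$

To prove it, we construct a symmetric ideal whose quotient ring has depth at least $3$ and which surjects onto a sum of copies of $M$.

### 6.2 Symmetric ideals of large depth

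For $n>v$, the ring $R_n/\mathfrak D_v$ is reduced and Cohen–Macaulay of dimension $v$ [WY]. It is resolved by the Eagon–Northcott complex of the Vandermonde matrix. Its points are those with at most $v$ distinct coordinates.

Let $C_v=k[e_1,\dots,e_v]\subset R_v$ be the ring of symmetric polynomials. For $f\in C_v$ and $|T|=v$, write $f_T$ for $f$ in the variables indexed by $T$. The divided difference
$$\partial_v:R_v\to C_v,\qquad\partial_v(f)=\Delta_{[v]}^{-1}\sum_{\sigma\in S_v}\operatorname{sgn}(\sigma)\,\sigma f,$$
is $C_v$-linear and surjective.

**Lemma 6.3.** *Let $d\ge4$. Let $J_v\subset C_v$, for $d\le v\le d+4$, be homogeneous ideals with $J_{d+4}=C_{d+4}$ and*
$$\partial_{v+1}(J_vR_{v+1})\subset J_{v+1}\qquad(v\le d+3).\tag{5}$$
*Let $\mathfrak b_n$ be generated by all $f_T\Delta_T$ with $f\in J_{|T|}$. If every nonzero $C_v/J_v$ has depth at least $3$, then $\operatorname{depth}R_n/\mathfrak b_n\ge3$ for $n>d+3$.*

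*Proof.* Let $d\le v\le d+3$. The module $\mathcal T_v=\mathfrak D_{v-1}/\mathfrak D_v$ is Cohen–Macaulay of dimension $v$. By Eagon–Northcott, it is presented by the generators $\Delta_T$ with $|T|=v$, and the relations given by the left sides of (1) for $0\le a\le v$.

For $f\in C_v$, the rule $\Delta_T\mapsto f_T\Delta_T$ sends the relation indexed by $[v+1]$ and $a$ to
$$\Delta_{[v+1]}\cdot\partial_{v+1}\big(f\,x_2x_3^2\cdots x_v^{v-1}x_{v+1}^a\big).\tag{6}$$
So this rule defines an action of $C_v$ on $\mathcal T_v$ that commutes with $R_n$.

Each $x_l$ satisfies $x_l^v-e_1x_l^{v-1}+\dots\pm e_v=0$ on $\mathcal T_v$. Hence $\mathcal T_v$ is finite over $C_v$. Depths over $C_v$ and over $R_n$ therefore agree for $\mathcal T_v$ and for $\mathcal T_v/J_v\mathcal T_v$, since both equal the depth over $C_v\otimes R_n$. Thus $\mathcal T_v$ is free over $C_v$, and $\mathcal T_v/J_v\mathcal T_v$ is zero or has depth at least $3$.

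Let $\mathfrak b^v$ be generated by those generators of $\mathfrak b_n$ with $|T|\ge v$. By (5) and (6), the rule $f\otimes\Delta_T\mapsto f_T\Delta_T$ defines a surjection
$$J_v\otimes_{C_v}\mathcal T_v\to\mathfrak b^v/\mathfrak b^{v+1}.$$
Its composite with the natural map to $\mathcal T_v$ is injective, by flatness. So $\mathfrak b^v\cap\mathfrak D_v=\mathfrak b^{v+1}$. By induction, $\mathfrak b_n\cap\mathfrak D_{v-1}=\mathfrak b^v$.

It follows that $R_n/\mathfrak b_n$ is filtered by $R_n/\mathfrak D_{d-1}$ and the modules $\mathcal T_v/J_v\mathcal T_v$. The nonzero ones all have depth at least $3$. ∎

**Lemma 6.4.** *Let $d\ge7$ and $A=R_d/(e_{d-5},\dots,e_{d-1})$. There is a Sym-invariant chain $(\mathfrak b_n)$ with $\operatorname{depth}R_n/\mathfrak b_n\ge3$ for $n\gg0$, and a surjection of FI-$R$-modules, up to a degree shift,*
$$\mathfrak b_n\to\bigoplus_{|T|=d}A_T\otimes(R_{[n]\setminus T}/\mathfrak D_3)\otimes\textstyle\bigwedge^dk^T.$$
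*Here $A_T$ denotes $A$ in the variables indexed by $T$.*

*Proof.* **Step 1: configurations with a distinguished $d$-subset.** In $C_d[X]$ put
$$h=e_{d-1},\qquad P(X)=e_{d-5}X^3+e_{d-4}X^2+e_{d-3}X+e_{d-2}.$$
For $d\le v\le d+3$, let $E_v=C_d\otimes C_{v-d}\subset R_v$. Its geometric points are pairs $(\mu,\eta)$ of multisets of sizes $d$ and $v-d$. Define $Z_v\subset\operatorname{Spec}E_v$ by the conditions
$$h(\mu)=0,\qquad \prod_{y\in\eta}(X-y)\ \text{ divides }\ P_\mu(X).$$

Then $Z_v$ is an affine space of dimension $d-1$. Its coordinates are the $e_j(\mu)$ with $j\notin[d-5,d-1]$, the $e_j(\eta)$, and the coefficients of the cofactor. It dominates the hypersurface $h=0$ in $\operatorname{Spec}C_d$. Let $\mathfrak P_v\subset E_v$ be its prime ideal, and put $\mathfrak p_v=\mathfrak P_v\cap C_v$.

We need the following property.

> **(G)** At a general point of $Z_v$, the $v$ values are distinct and have nonzero sum, and $\mu$ is the only $d$-subset of them on which $h$ vanishes.

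It suffices to find one such point. Take a general $\mu$ with $e_{d-5}=\dots=e_{d-1}=0$. Since $d\ge7$, its entries are distinct and nonzero, and their sum is nonzero. Now $P_\mu=0$, so $\eta$ is arbitrary. Since $h=e_d\sum1/x_i$, a general $\eta$ works.

**Step 2: complete intersections.** Put $H_v=\prod_{T\subset[v],\,|T|=d}h_T\in C_v$. Call a homogeneous ideal $\mathfrak r\subset\mathfrak p_v$ *good* if:

- $\dim C_v/\mathfrak r=d-1$;
- $\mathfrak r$ equals $\mathfrak p_v$ after localizing at $\mathfrak p_v$;
- $\mathfrak p_v$ is the only prime of dimension $d-1$ containing $\mathfrak r+(H_v)$.

The ideal $\mathfrak p_{d+3}$ is good.

*Every good ideal $\mathfrak r$ contains a good complete intersection.* Take $v-d+1$ general forms in $\mathfrak r$ of a large and sufficiently divisible degree. Since $e_1\notin\mathfrak p_v$, they generate $\mathfrak p_v$ locally at $\mathfrak p_v$. The linear system has no base points outside $V(\mathfrak r)$. So outside $V(\mathfrak r)$ these forms cut both $\operatorname{Spec}C_v$ and $V(H_v)$ in the expected codimension. This gives the other two conditions.

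*If $J\subset C_{v+1}$ is good, then $\mathfrak r=JC_v[x_{v+1}]\cap C_v$ is good.* The ideal $\mathfrak r$ defines the scheme-theoretic image of $Y=V(JC_v[x_{v+1}])$, and $\dim Y=d-1$.

Consider a $(d-1)$-dimensional component of $Y$ on which $H_v$ vanishes. Since $H_v$ divides $H_{v+1}$, it lies over $V(\mathfrak p_{v+1})$. Its general point is a set $\mu\cup\eta$ with one chosen value $x_{v+1}$. By (G), the chosen value lies in $\eta$, so the component maps into $V(\mathfrak p_v)$. Moreover $Y$ is generically reduced along this component, because choosing one of several distinct values is étale.

Conversely, a general point of $Z_v$ extends to $Z_{v+1}$ by adding a root of $P_\mu$. So the localization of $Y$ at $\mathfrak p_v$ is nonempty, and it consists of generic points of such components. It is therefore reduced. All three conditions follow.

By descending induction we obtain good complete intersections $J'_v$, for $d\le v\le d+3$, with $J'_v\subset J'_{v+1}R_{v+1}$. Put $J'_{d+4}=C_{d+4}$.

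**Step 3: isolating $Z_v$.** Let $d\le v\le d+3$, and localize $E_v/J'_vE_v$ at the prime $(h)\subset C_d$. Any surviving prime has dimension $d-1$ and contains $h$, so it lies over $\mathfrak p_v$. By (G) it equals $\mathfrak P_v$, and $E_v$ is étale over $C_v$ there. Thus $J'_vE_v$ and $\mathfrak P_v$ have the same localization.

So there is a form $g\in C_d\setminus(h)$ with
$$g\,\mathfrak P_v\subset J'_vE_v\qquad(d\le v\le d+3).\tag{7}$$
Put $\delta_T=g_T\Delta_T$ for $|T|=d$, and $B_v=R_v/\mathfrak P_vR_v$.

The ring $B_v$ is finite and free over the domain $E_v/\mathfrak P_v$. By (G) and the choice of $g$, the elements $g$, $\Delta_{[v]}$ and $h_T$ for $T\ne[d]$ are nonzerodivisors on $B_v$. By (7) and symmetry, $g_Th_T\in J'_vR_v$ for every $T$. Therefore
$$\delta_{[d]}\text{ is a nonzerodivisor on }B_v,\qquad \delta_T=0\text{ in }B_v\text{ for }T\ne[d].\tag{8}$$

**Step 4: the ideal $\mathfrak b_n$.** Put $J_v=J'_v+\partial_v(gR_v)$. Condition (5) follows from $J'_v\subset J'_{v+1}R_{v+1}$ and the identity $\partial_{v+1}(\partial_v(f)f')=\partial_{v+1}(f\,\partial_v(f'))$.

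Let $v\le d+3$. Summing over cosets of $S_d\times S_{v-d}$ gives $\partial_v=\tau\circ(\partial_d\otimes\partial_{v-d})$ for a $C_v$-linear map $\tau:E_v\to C_v$. Thus $\partial_v(gR_v)=\tau(gE_v)$. Explicitly, for $a\in E_v$,
$$\Delta_{[v]}\,\tau(ga)=\sum_{|T|=d}\pm\,a_T\,\Delta_{[v]\setminus T}\,\delta_T,\tag{9}$$
where $a_T$ is $a$ evaluated with first block $T$ and second block $[v]\setminus T$.

By (7), $\tau(ga)\in J'_v$ whenever $a\in\mathfrak P_v$. The converse follows by reading (9) in $B_v$ and using (8). So $J_v/J'_v\cong E_v/\mathfrak P_v$ up to a shift. This module and $C_v/J'_v$ are both Cohen–Macaulay of dimension $d-1$. Hence $C_v/J_v$ is zero or has depth at least $d-2\ge3$.

Lemma 6.3 now gives a chain $(\mathfrak b_n)$ with the required depth. By (9), $\mathfrak b_n$ is generated by the $\delta_T$ together with the ideal $\mathfrak b'_n$ built in the same way from the $J'_v$.

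**Step 5: the surjection.** Suppose that $\sum c_T\delta_T\in\mathfrak b'_n$. Let $\chi:[n]\to[d+3]$ be the identity on $[d]$ and send all other indices into $\{d+1,d+2,d+3\}$. It induces a ring map $R_n\to B_{d+3}$.

This map kills each generator $f_T\Delta_T$ of $\mathfrak b'_n$. Indeed, either $\chi$ is not injective on $T$, or $f_{\chi(T)}\in J'_{d+3}R_{d+3}$. By (8) it also kills each $\delta_T$ with $T\ne[d]$, and therefore it kills $c_{[d]}$.

Now $B_{d+3}/(e_{d-5})=A\otimes k[x_{d+1},x_{d+2},x_{d+3}]$. Let $\chi$ vary and use that $\mathfrak D_3$ is radical. We find that $c_{[d]}$ vanishes in $A\otimes R_{[n]\setminus[d]}/\mathfrak D_3$. By symmetry, the corresponding statement holds for every $c_T$.

So there is a well-defined map that kills $\mathfrak b'_n$ and sends $\delta_T$ to the generator of the summand indexed by $T$. It commutes with all injections. ∎

### 6.3 Proof of Theorem 6.2

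Choose $r\ge5$ so that the images of $M_r$ generate $M_n$ for all $n\ge r$. Let $m_1,\dots,m_t$ be homogeneous generators of $M_r$.

The ideal $\mathfrak D_3\subset R_r$ has height $r-3\ge2$. Choose general forms $c_1,\dots,c_t\in\mathfrak D_3$ of large degrees, with $\deg c_a+\deg m_a$ independent of $a$. They are irreducible by Bertini's theorem. Since they are general, the translates $\sigma c_a$, for $\sigma\in S_r$ and $1\le a\le t$, are pairwise coprime.

Put $\Pi=x_1\cdots x_r\prod_{\sigma,a}\sigma c_a$, and let $\mathfrak s\subset R_r$ be generated by the forms $\Pi/\sigma c_a$. In any relation among these generators, the coefficient of $\Pi/\sigma c_a$ is divisible by $\sigma c_a$, so it kills $M_r$. Hence $\Pi/\sigma c_a\mapsto\operatorname{sgn}(\sigma)\,\sigma m_a$ defines a homogeneous $S_r$-equivariant surjection
$$\lambda:\mathfrak s\otimes\textstyle\bigwedge^rk^r\to M_r.$$

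Apply Lemma 6.4 with $d=r+6$. The ring $A_T$ surjects onto $\bar A_T=R_T/\mathfrak a_{r+1}$. This quotient contains the ideal
$$\mathfrak S_T=\bigoplus_{E\subset T,\ |E|=r}\mathfrak s_E,$$
where $\mathfrak s_E$ is the copy of $\mathfrak s$ in the variables indexed by $E$. The variables indexed by $T\setminus E$ kill $\mathfrak s_E$.

Compose the surjection of Lemma 6.4 with the maps $A_T\to\bar A_T$. Let $\mathfrak c_n\subset\mathfrak b_n$ be the preimage of
$$\bigoplus_T\mathfrak S_T\otimes(R_{[n]\setminus T}/\mathfrak D_3)\otimes\textstyle\bigwedge^dk^T.$$
The quotient $\mathfrak b_n/\mathfrak c_n$ is a direct sum of modules $(\bar A_T/\mathfrak S_T)\otimes(R_{[n]\setminus T}/\mathfrak D_3)$. These have depth at least $3$ for large $n$. So $\operatorname{depth}R_n/\mathfrak c_n\ge3$.

For each summand write $T=D\sqcup E$, so that $\bigwedge^dk^T=\bigwedge^6k^D\otimes\bigwedge^rk^E$. Apply $\lambda$ on $E$, followed by the transition map $M_E\to M_{[n]\setminus D}$, and extend linearly over $R_{[n]\setminus T}/\mathfrak D_3$. This gives a map of FI-$R$-modules
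$$\mathfrak c_n\to\bigoplus_{|D|=6}M_{[n]\setminus D}\otimes\textstyle\bigwedge^6k^D,$$
where the variables indexed by $D$ act as zero on the summand indexed by $D$. It is surjective for $n\ge d$.

Let $I_n$ be its kernel. Then $(I_n)$ is a Sym-invariant chain. Since $\operatorname{depth}R_n/\mathfrak c_n\ge3$, for $i\le2$ and $n\gg0$ we obtain isomorphisms of vector spaces
$$H^i_{\mathfrak m}(R_n/I_n)\cong H^i_{\mathfrak m}(\mathfrak c_n/I_n)\cong H^i_{\mathfrak m}(M_{n-6})^{\oplus\binom n6}.$$
This proves Theorem 6.2, and with it Theorem E. ∎
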